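\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\gsf}{g^{\mathrm{sf}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IP}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Curvature of Hitchin's metric on the Hitchin section}
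\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be the Hitchin section in the moduli space of $\SL(2)$-Higgs bundles on a compact Riemann surface. We prove that the restriction of Hitchin's hyperk\"ahler metric to $\cB$ has positive holomorphic bisectional curvature at every point. For every complex simple group, the same holds on the cyclic locus of the Hitchin section. The proof expresses the curvature as a sum of squares. We deduce that the convergence to the semiflat metric is monotone along the whole of every generic ray, and that for $\SL(2)$ the Riemannian manifold $\cB$ determines the surface up to conjugation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $C$ be a compact connected Riemann surface of genus at least $2$. The moduli space $\cM$ of stable $\SL(2)$-Higgs bundles on $C$ carries Hitchin's hyperk\"ahler metric $g$ \cite{Hit87}. The vector space $\cB$ of holomorphic quadratic differentials sits in $\cM$ as a totally geodesic complex submanifold, the \emph{Hitchin section}. It is a model of Teichm\"uller space \cite{Hit87,Wolf}, in which the K\"ahler form of $g$ becomes a multiple of the Weil--Petersson symplectic form \cite{Hit87,Gol}.

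Since $g$ is defined by solving a nonlinear PDE, most of what is known about its shape is asymptotic. Gaiotto--Moore--Neitzke \cite{GMN} predicted that along generic rays $g$ approaches an explicit \emph{semiflat} metric $\gsf$ exponentially fast. After the polynomial estimates of Mazzeo--Swoboda--Weiss--Witt \cite{MSWW}, Dumas--Neitzke \cite{DN} proved exponential decay on $\cB$. Fredrickson \cite{Fre} and Mochizuki \cite{Moc1} extended this to all directions in $\cM$ and to higher rank, and Mochizuki \cite{Moc2} obtained the predicted exponent on $\cB$. These theorems concern large differentials with well-separated zeros.

Here we prove a statement about $g$ which holds on all of $\cB$:
\begin{center}
\emph{$(\cB,g)$ has positive holomorphic bisectional curvature.}
\end{center}
More strongly, the curvature is positive definite as a Hermitian form on $\Sym^2T^{1,0}\cB$. For the special K\"ahler metric $\gsf$ this form is semidefinite, but $\gsf$ is singular where zeros collide, and a special K\"ahler metric can be complete only if it is flat \cite{Freed,Lu}. Thus the corrections $g-\gsf$ remove the singularities while keeping the sign of the curvature, and make that sign strict.

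The theorem extends to any complex simple group $G$. If $h$ is the Coxeter number, the Hitchin section for $G$ contains the space $H^0(C,K_C^h)$ of \emph{cyclic} Higgs bundles, and the same positivity holds on that space. For $G$ of rank $2$ these spaces are the fibers in Labourie's description of the Hitchin component as a bundle over Teichm\"uller space \cite{Lab}. The precise result is Theorem~\ref{thm:main}.

Positivity has global consequences (Theorems~\ref{thm:large} and \ref{thm:torelli}). Along a generic ray, the ratio $g/\gsf$ is strictly increasing from the origin onwards, with limit $1$. Every geodesic ball has volume between $h^{-N}$ and $1$ times the Euclidean value, where $N=\dim_\C\cB$, and both constants are sharp. For $\SL(2)$ the metric determines $C$ up to conjugation. In particular, each point of Teichm\"uller space gives a complete K\"ahler metric of positive bisectional curvature and Euclidean volume growth, compatible with the Weil--Petersson symplectic form.

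\subsection{The strategy}

We describe the case of $\SL(2)$. The harmonic metric is then given by one real function $\psi(z,\phi)$ of a local coordinate $z$ on $C$ and the differential $\phi$. Differentiating the $L^2$ metric twice writes its curvature as a difference of two nonnegative terms. Each involves a Green's operator, and neither visibly dominates the other.

To compare them we use the positivity of $\psi_{z\bar z}$. A variation $\phi+\tau\dot\phi$ then determines a smooth vector field $V=\psi_{\tau\bar z}/\psi_{z\bar z}$ on $C$. With its help we split each term into a part of favorable sign and the integral of a local expression.
\begin{itemize}
\item In the positive term, the favorable part comes from a maximum principle, which shows that $\psi$ is plurisubharmonic in $(z,\phi)$ jointly.
\item In the negative term, it comes from a Bochner formula and completion of a square.
\end{itemize}
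The two local expressions add up to an exact form, so they disappear on integration. For a general group there is a vector field $V_j$ for each member of a suitable orthonormal basis of the Cartan subspace in which $\psi$ takes values. The local expressions then leave a nonnegative combination of the quantities $|V_j-V_l|^4$.

\subsection{Outline}

In \S\S\ref{sec:background}--\ref{sec:results} we fix notation and state the theorems. The difference formula for the curvature is derived in \S\ref{sec:coord}. In \S\ref{sec:max} we choose the basis and prove two maximum principles. The two terms are treated in \S\ref{sec:lifts}, and the exact form is identified in \S\ref{sec:exact}. We prove the main theorem in \S\ref{sec:positive} and its consequences in \S\ref{sec:large}.

\subsection{Earlier work on the curvature}

Biswas--Schumacher \cite[\S5]{BS} give a general formula for the curvature of Higgs moduli spaces; Lemma~\ref{lem:gauss} is a version of it adapted to $\cB$.\footnote{A corollary in \cite[\S5]{BS} asserts that over a curve the whole of $\cM$ has nonnegative holomorphic sectional curvature. It omits the negative term of the formula, which need not vanish. The assertion cannot hold, since a Ricci-flat K\"ahler metric with this property is flat.} Swoboda \cite{Swo} studied the sectional curvature of $\cM$ asymptotically. At the origin of the $\SL(2)$ Hitchin section the negative term vanishes, and what remains is the Tromba--Wolpert expression for the Weil--Petersson curvature \cite{Tro,Wolp}, with its sign reversed. We know of no earlier determination of the sign on all of $\cB$.

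Several ingredients have precedents. The vector field $V$ and the plurisubharmonicity argument are modeled on Schumacher's treatment of families of K\"ahler--Einstein metrics \cite{Sch}. Berndtsson \cite{Ber} uses such vector fields to control the negative term in the curvature of direct images. The pointwise inequalities of Lemma~\ref{lem:Bpos} are essentially those of Dai--Li \cite{DL} and Sagman--To\v si\'c \cite{ST} outside types $E_7$ and $E_8$; we include a proof for all types, and use folded diagrams as in \cite{ST}. Finally, Dumas--Neitzke \cite{DN} found that the integrand of $g-\gsf$ is exact for variations induced by local holomorphic vector fields. For such a variation $V$ is the vector field itself, so their cancellation is a forerunner of the one used here.

\subsection{Outlook}

For $G$ of rank greater than $1$ we treat the cyclic locus only. It is natural to ask whether the entire Hitchin section is positively curved. Our proof needs the harmonic metric to be diagonal, and we do not know what should replace the maximum principles of \S\ref{sec:max} otherwise. We also make no claim about Riemannian sectional curvature. Lastly, it would be interesting to see what the positivity means for the counts of saddle connections in the formulas of \cite{GMN}.

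\section{Background}\label{sec:background}

\subsection{Cyclic Higgs bundles}

Let $G$ be a complex simple group, which we may take to be adjoint. Let $\fa$ be the real span of the coroots. Fix a positive multiple $(\cdot,\cdot)$ of the Killing form, use it to identify $\fa$ with $\fa^*$, and extend it to a Hermitian product on $\fa\otimes\C$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. There are positive integers $n_i$ with
\begin{equation}\label{eq:marks}
n_0=1,\qquad \sum_{i=0}^r n_i\alpha_i=0,\qquad \sum_{i=0}^r n_i=h .
\end{equation}
Define $\rho\in\fa$ by $\alpha_i(\rho)=1$ for $i\ge1$, so that $\alpha_0(\rho)=1-h$. Choose root vectors $E_i$ for the $\alpha_i$ with $[E_i,E_i^\dagger]=\alpha_i$.

Consider the $G$-bundle associated to $K_C^{-1}$ by the cocharacter $\rho$. In its adjoint bundle, the root $\alpha_i$ gives a line bundle $\cN_i=K_C^{-\alpha_i(\rho)}$. Thus $\cN_0\otimes K_C=K_C^h$, and $\cN_i\otimes K_C$ is trivial for $i\ge1$. From now on
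\[
\cB=H^0(C,K_C^h),\qquad N=\dim_\C\cB .
\]
A differential $\phi=P\,\de z^h\in\cB$ determines the Higgs field
\[
\sum_{i=0}^r\varphi_iE_i\,\de z,\qquad \varphi_0=P,\quad \varphi_1=\dots=\varphi_r=1 .
\]
This embeds $\cB$ in the Hitchin section \cite{Hit92,Bar}. For $\SL(2)$ we have $h=2$, and $\cB$ is the whole section.

\subsection{Harmonic metrics}

We write $\pa=\pa/\pa z$ and $\pb=\pa/\pa\bar z$ in a local coordinate $z=x+\I y$, and identify tensors with their coefficients. An unadorned $\int$ means integration over $C$ against $\de x\,\de y$.

Baraglia \cite{Bar} showed that the harmonic metric of a cyclic Higgs bundle is diagonal. That is, it is $\e^\psi$ with $\psi$ locally valued in $\fa$, and $H_i=\e^{\alpha_i(\psi)}$ is a Hermitian metric on $\cN_i$. The self-duality equation becomes the affine Toda equation
\begin{equation}\label{eq:toda}
\pa\pb\psi=\sum_i e_i\alpha_i,\qquad e_i=H_i|\varphi_i|^2 .
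\end{equation}
Each $e_i$ is a density on $C$, positive for $i\geq1$. The difference of two solutions is a global function, and pairing it with the difference of the equations shows that it vanishes. The linearization of \eqref{eq:toda} is
\begin{equation}\label{eq:L}
L=-\pa\pb+M,\qquad MF=\sum_i e_i\,\alpha_i(F)\,\alpha_i .
\end{equation}
Since $M$ is positive definite, $L$ is an isomorphism from $\fa$-valued functions to $\fa$-valued densities. Hence $\psi$ depends smoothly on $\phi$.

\subsection{The hyperk\"ahler metric}

Given $\dot\phi=\dot P\,\de z^h\in\cB$, consider the family $\phi+\tau\dot\phi$, $\tau\in\C$, and put
\begin{equation}\label{eq:ap}
a=\pb\psi_\tau,\qquad p_i=\pa_\tau\varphi_i+\alpha_i(\psi_\tau)\varphi_i .
\end{equation}
Hitchin's metric is the $L^2$ norm of the harmonic representative of an infinitesimal deformation. Up to a sign convention for the first entry, that representative is $(a\,\de\bar z,\sum p_iE_i\,\de z)$; see \cite[\S\S3--4]{BS}. Indeed, it differs from the obvious deformation by the infinitesimal complex gauge transformation $\psi_\tau$, and the gauge condition is the $\tau$-derivative of \eqref{eq:toda}. Fixing the overall constant, we have
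\begin{equation}\label{eq:g}
g_\phi(\dot\phi,\dot\phi)=\int\Bigl(|a|^2+\sum_iH_i|p_i|^2\Bigr).
\end{equation}
For $\SL(2)$ with the trace form, the functions $u,F$ of \cite{DN} are given by $\psi=u\alpha_1$ and $F=2u_\tau$. Our $g$ and $\gsf$ are one quarter of the metrics used there.

\subsection{Folding}\label{sec:fold}

The automorphism group of the Dynkin diagram acts on $\fa$, permuting $\alpha_1,\dots,\alpha_r$ and fixing $\alpha_0$ and $\rho$. By uniqueness it fixes $\psi$. We therefore change notation once and for all:
\begin{itemize}
\item $\fa$ is the fixed subspace, and $r$ is its dimension;
\item $i=0,\dots,r$ labels the orbits of roots, and $m_i$ is the size of the orbit;
\item $\alpha_i$ is the average of the roots in the orbit, and $n_i$ is the sum of their coefficients in \eqref{eq:marks};
\item $H_i=m_i\e^{\alpha_i(\psi)}$.
\end{itemize}
Equations \eqref{eq:marks}--\eqref{eq:g} remain valid. The vectors $\alpha_1,\dots,\alpha_r$ still form a basis of $\fa$ with $\alpha_i(\rho)=1$, and $(\alpha_i,\alpha_{i'})\le0$ for distinct $i,i'\in\{0,\dots,r\}$.

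Join $i$ to $i'$ when $(\alpha_i,\alpha_{i'})<0$. The list of extended Dynkin diagrams shows that, after renumbering $1,\dots,r$, this graph has one of two shapes.
\begin{enumerate}
\item[(I)] It is the path $0,1,\dots,r$. This covers $A_n$, $C_n$ (including $B_2$), $D_4$, $E_6$, $F_4$ and $G_2$.
\item[(II)] It is the path $0,1,\dots,r-1$ with one more vertex $r$, joined to an interior vertex $J$, and
\begin{equation}\label{eq:fork}
(\alpha_{J-1},\alpha_J)=(\alpha_r,\alpha_J).
\end{equation}
This covers $B_n$ for $n\ge3$, $D_n$ for $n\ge5$, $E_7$ and $E_8$.
\end{enumerate}

\section{Curvature and metric estimates}\label{sec:results}

\subsection{The curvature}

We use the convention
\begin{equation}\label{eq:R}
R_{a\bar bc\bar d}=-\pa_c\pa_{\bar d}\,g_{a\bar b}+g^{e\bar f}\,\pa_cg_{a\bar f}\,\pa_{\bar d}g_{e\bar b},
\end{equation}
in which projective space is positively curved. At each point the curvature defines a Hermitian form
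\[
R(\xi)=R_{a\bar bc\bar d}\,\xi^{ac}\,\overline{\xi^{bd}}
\]
on symmetric tensors $\xi\in\Sym^2\cB$. Its value on $\frac12(X\otimes Y+Y\otimes X)$ is the bisectional curvature $R(X,\bar X,Y,\bar Y)$.

\begin{thm}\label{thm:main}
Let $G$ be any complex simple group and $C$ any compact Riemann surface of genus at least $2$. At every point of $\cB$ we have $R(\xi)>0$ for all nonzero $\xi\in\Sym^2\cB$. In particular, the holomorphic bisectional, holomorphic sectional and Ricci curvatures of $(\cB,g)$ are positive.
\end{thm}

The formula behind this is Theorem~\ref{thm:formula}.

\subsection{Comparison with the semiflat metric}

Let $\cB'\subset\cB$ be the dense open set of differentials whose zeros are simple. Put $\kappa=\prod_i(m_i/n_i)^{n_i/h}$, and define
\[
A(\phi)=\kappa\int|P|^{2/h},\qquad
\gsf_\phi(\dot\phi,\dot\phi)=\frac\kappa h\int|\dot P|^2\,|P|^{2/h-2}\quad(\phi\in\cB').
\]
For $\SL(n)$ we have $\kappa=1$, and $\gsf$ is the restriction of the usual semiflat metric.

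\begin{thm}\label{thm:large}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] For $\phi\in\cB'$ and $\dot\phi\ne0$, the ratio $g_{t\phi}(\dot\phi,\dot\phi)/\gsf_{t\phi}(\dot\phi,\dot\phi)$ is strictly increasing in $t\in(0,\infty)$, and tends to $1$ as $t\to\infty$.
\item[(ii)] The function $\sqrt{hA(\phi)}-\dist(0,\phi)$ is nonnegative and bounded on $\cB$. In particular $g$ is complete.
\item[(iii)] The volume of any geodesic ball of radius $T$, divided by $\pi^NT^{2N}/N!$, lies in $[h^{-N},1]$ and tends to $h^{-N}$ as $T\to\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:torelli}
If the $\SL(2)$ Hitchin sections of $C$ and $C'$ are isometric as Riemannian manifolds, then $C'$ is biholomorphic to $C$ or to its conjugate.
\end{thm}

\section{Coordinate computations}\label{sec:coord}

\subsection{Derivatives of the Toda equation}

On local sections of $\cN_i$ let $D=\pa+\alpha_i(\pa\psi)$ and $D_\tau=\pa_\tau+\alpha_i(\psi_\tau)$, so that $p_i=D_\tau\varphi_i$. Put
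\[
k_i=D\varphi_i,\qquad B=\pa\pb\psi,\qquad \theta=\psi_{\tau\bar\tau}.
\]
Then $B$ is a density, $a$ a $(0,1)$-form and $\theta$ a function on $C$, while $\varphi_i$ and $p_i$ are $\cN_i$-valued $(1,0)$-forms. The tuple $k=(k_i)$ is a tensor only modulo $\varphi=(\varphi_i)$: a change of coordinate rescales it and adds a scalar multiple of $\varphi$.

Applying $\pa$ and $\pa_\tau$ to \eqref{eq:toda} gives
\begin{equation}\label{eq:first}
\pa B=\sum_iH_ik_i\bar\varphi_i\,\alpha_i,\qquad
\pa a=\sum_iH_ip_i\bar\varphi_i\,\alpha_i .
\end{equation}
Applying $\pa\pb$, $\pa_\tau\pb$ and $\pa_\tau\pa_{\bar\tau}$ gives
\begin{equation}\label{eq:second}
LB=-\sum_iH_i|k_i|^2\alpha_i,\qquad
La=-\sum_iH_ip_i\bar k_i\,\alpha_i,\qquad
L\theta=-\sum_iH_i|p_i|^2\alpha_i .
\end{equation}
Identities involving $k$ are understood in a fixed coordinate chart.

\subsection{Orthogonal decomposition}

Consider the complex
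\[
\Omega^0(\fa\otimes\C)\xrightarrow{\ d_0\ }
\Omega^{0,1}(\fa\otimes\C)\oplus\bigoplus_i\Omega^{1,0}(\cN_i)
\xrightarrow{\ d_1\ }\bigoplus_i\Omega^{1,1}(\cN_i),
\]
\[
d_0F=\bigl(\pb F,\ \alpha_i(F)\varphi_i\bigr),\qquad
d_1(a',p')=\bigl(\pb p'_i-\alpha_i(a')\varphi_i\bigr).
\]
It is elliptic, since its leading part is a sum of Dolbeault complexes. Give the middle term the product $\IP\cdot\cdot$ defined by the right side of \eqref{eq:g}, linear in the first slot. Pairing functions with densities in the outer terms, the formal adjoints are
\[
d_0^*(a',p')=-\pa a'+\sum_iH_ip'_i\bar\varphi_i\,\alpha_i,\qquad
d_1^*s=-\Bigl(\sum_iH_is_i\bar\varphi_i\,\alpha_i,\ Ds_i\Bigr),
\]
where $s=(s_i)\in\bigoplus_i\Omega^0(\cN_i)$. Note that $d_0^*d_0=L$.

Write $\Xi=\Xi_{\dot\phi}=(a,p)$. By \eqref{eq:ap},
\begin{equation}\label{eq:Xi}
\Xi=\bigl(0,(\dot P,0,\dots,0)\bigr)+d_0\psi_\tau .
\end{equation}
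Thus $d_1\Xi=0$, and $d_0^*\Xi=0$ by \eqref{eq:first}. In particular, for $Y=Q\,\de z^h\in\cB$,
\begin{equation}\label{eq:gshort}
g(\dot\phi,Y)=\IP{\Xi}{\Xi_Y}=\int H_0\,p_0\,\bar Q .
\end{equation}

Every harmonic element has the form $\Xi_Y$. To see this, let $d_1(a',p')=0$. Since $\alpha_1,\dots,\alpha_r$ is a basis, we may subtract some $d_0F$ to make $p'_i=0$ for $i\geq1$. The equation $d_1(a',p')=0$ then says that $a'=0$ and that $p_0'$ is a holomorphic $h$-differential $Y$. So the original element is cohomologous to $\Xi_Y$.

\subsection{Calculating the curvature}

We abbreviate $\dot\phi\otimes\dot\phi$ to $\dot\phi^2$.

\begin{lem}\label{lem:gauss}
There is $s\in\bigoplus_i\Omega^0(\cN_i)$, depending complex-linearly on $\dot\phi^2$, such that
\begin{align}
R(\dot\phi^2)&=2\int(L\theta,\theta)-\|d_1^*s\|^2,\label{eq:gauss}\\
\|d_1^*s\|^2&=2\int\sum_iH_i\,\alpha_i(a)\,p_i\bar s_i.\label{eq:s}
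\end{align}
\end{lem}

\begin{proof}
Let $D_\tau\Xi=(\pa_\tau a,D_\tau p_i)$. The operators $D_\tau$ and $\pa_{\bar\tau}$ form a connection compatible with $\IP\cdot\cdot$. Since $d_0$ depends holomorphically on $\tau$, \eqref{eq:Xi} shows that $\pa_{\bar\tau}\Xi=d_0\theta$. Likewise $\pa_{\bar\tau}\Xi_Y$ lies in the image of $d_0$ for every constant $Y$. Hence
\begin{equation}\label{eq:dg}
\pa_\tau g(\dot\phi,Y)=\IP{D_\tau\Xi}{\Xi_Y}.
\end{equation}
Differentiating $\IP{\pa_{\bar\tau}\Xi}{\Xi}=0$ gives
\[
\IP{D_\tau\pa_{\bar\tau}\Xi}{\Xi}=-\|d_0\theta\|^2=-\int(L\theta,\theta).
\]
Also $[\pa_{\bar\tau},D_\tau]\Xi=(0,\alpha_i(\theta)p_i)$, whose product with $\Xi$ is $-\int(L\theta,\theta)$ by \eqref{eq:second}. Therefore
\[
\pa_{\bar\tau}\pa_\tau g(\dot\phi,\dot\phi)=\|D_\tau\Xi\|^2-2\int(L\theta,\theta).
\]
By \eqref{eq:dg}, the second term of \eqref{eq:R} contributes the squared norm of the harmonic part of $D_\tau\Xi$. So
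\[
R(\dot\phi^2)=2\int(L\theta,\theta)-\|(D_\tau\Xi)^\perp\|^2,
\]
where $\perp$ denotes the part orthogonal to the harmonic elements.

Differentiating $d_0^*\Xi=0$ and $d_1\Xi=0$ in $\tau$ yields
\[
d_0^*D_\tau\Xi=0,\qquad d_1D_\tau\Xi=\bigl(2\alpha_i(a)p_i\bigr).
\]
By the first equation and the Hodge decomposition, $(D_\tau\Xi)^\perp=d_1^*s$. We can choose $s$ linearly in $D_\tau\Xi$, which is itself linear in $\dot\phi^2$. The second equation gives $d_1d_1^*s=(2\alpha_i(a)p_i)$, and pairing with $s$ gives \eqref{eq:s}.
\end{proof}

\section{Maximum principles}\label{sec:max}

\subsection{An adapted basis}

Given an orthonormal basis of $\fa$, we use subscripts $j,l\in\{1,\dots,r\}$ for components. Write $c_{ij}$ for the $j$th component of $\alpha_i$, where $0\le i\le r$.

\begin{lem}\label{lem:basis}
There is an orthonormal basis of $\fa$ with the following properties.
\begin{enumerate}
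\item[(a)] $c_{jj}>0$, and $c_{ij}\le0$ for $i\ne j$. Moreover $c_{01}<0$.
\item[(b)] All components of $\rho$ are positive.
\item[(c)] Suppose $e_0,\dots,e_r\ge0$ and all components of $\sum e_i\alpha_i$ are nonnegative. Then $M_{jl}=\sum_ie_ic_{ij}c_{il}\le0$ for $j\neq l$, and $e_0\le e_i/n_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The graph of \S\ref{sec:fold} is a tree. For $j\ge1$ let $j^-$ be the neighbor of $j$ closer to $0$, and put $\omega_j=-n_jn_{j^-}(\alpha_j,\alpha_{j^-})>0$. Each $x\in\fa$ can be written as $\sum f_in_i\alpha_i$, with the $f_i$ unique up to a common additive constant. The Gram matrix of the $n_i\alpha_i$ has zero row sums, so
\[
|x|^2=\sum_j\omega_j(f_j-f_{j^-})^2 .
\]
Thus $x_j=\sqrt{\omega_j}\,(f_j-f_{j^-})$ are orthonormal coordinates. In case (I) we use these. In case (II) we rotate the pair $x_J,x_r$, replacing it by
\[
x_J'=\frac{(\omega_J+\omega_r)f_J-\omega_Jf_{J-1}-\omega_rf_r}{\sqrt{\omega_J+\omega_r}},\qquad
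x_r'=\sqrt{\frac{\omega_J\omega_r}{\omega_J+\omega_r}}\;(f_r-f_{J-1}).
\]
The coefficient of $f_i$ in the $j$th coordinate is $n_ic_{ij}$, which proves (a).

For (b), note that $y_S=\sum_{i\in S}n_i\alpha_i$ has positive product with $\rho$ for every nonempty $S\subset\{1,\dots,r\}$. If $S$ consists of $j$ and the vertices beyond it, then $x_j(y_S)>0$ and the other unrotated coordinates of $y_S$ vanish. Hence $x_j(\rho)>0$. In case (II), $x_r'$ is a positive combination of $x_J$ and $x_r$, so $x_r'(\rho)>0$. For $S=\{J,\dots,r-1\}$ the only nonzero coordinate of $y_S$ in the rotated system is $x_J'>0$, so $x_J'(\rho)>0$ too.

For (c), put $f_i=e_i/n_i$. A product $c_{ij}c_{il}$ with $j\ne l$ can be positive only if both factors are negative. By inspection this happens only in case (II), for $\{j,l\}=\{J,r\}$. There $M_{Jr}$ is a positive multiple of
\[
\frac{\omega_J}{n_{J-1}}f_{J-1}-\frac{\omega_r}{n_r}f_r .
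\]
The two coefficients are equal by \eqref{eq:fork}, so $x_r'\geq0$ gives $M_{Jr}\le0$. Finally, in case (I) the hypothesis says $f_0\le f_1\le\dots\le f_r$. In case (II) it says that $f_0\le\dots\le f_{J-1}\le f_r$, that $f_J$ is at least a weighted mean of $f_{J-1}$ and $f_r$, and that $f_J\le\dots\le f_{r-1}$. In both cases $f_0=e_0$ is the smallest $f_i$.
\end{proof}

We fix this basis. For tuples $u=(u_i)$, $v=(v_i)$ with entries in the $\cN_i$, define
\[
\ip uv_j=\sum_ic_{ij}H_i\,u_i\bar v_i .
\]
By (a), this Hermitian form has exactly one positive direction. Equations \eqref{eq:toda}, \eqref{eq:first} and \eqref{eq:second} now read
\begin{equation}\label{eq:table}
\begin{aligned}
\ip\varphi\varphi_j&=B_j,&\ip k\varphi_j&=\pa B_j,&\ip p\varphi_j&=\pa a_j,\\
\ip kk_j&=-(LB)_j,\qquad&\ip pk_j&=-(La)_j,\qquad&\ip pp_j&=-(L\theta)_j .
\end{aligned}
\end{equation}

\subsection{The sign of $B$}

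\begin{lem}\label{lem:Bpos}
For every $\phi\in\cB$ we have $B_j>0$ on $C$ for all $j$. Consequently $M_{jl}\le0$ for $j\ne l$, and $e_0\le e_i/n_i$ for all $i$.
\end{lem}

\begin{proof}
Let $U\subset\cB$ be the open set where all $B_j$ are everywhere positive. Let $\e^\sigma|\de z|^2$ be the metric on $C$ with $\pa\pb\sigma=\e^\sigma$. The strictly dominant vector $\rho$ is a positive combination of $\alpha_1,\dots,\alpha_r$. So for $\phi=0$, equation \eqref{eq:toda} is solved by $\psi=\sigma\rho+\text{const}$. Then $B=\e^\sigma\rho$, and $0\in U$ by Lemma~\ref{lem:basis}(b). Solutions for different $\phi$ differ by global functions, so $\int B$ is independent of $\phi$. In particular $\int B_j>0$ always.

Suppose $\phi$ lies in the closure of $U$. Then all $B_j\ge0$, and $M_{jl}\le0$ for $j\ne l$. In a chart put $\zeta=k_j/\varphi_j$, which is smooth because $\varphi_j=1$. The $j$th entry of $k-\zeta\varphi$ vanishes, so $\ip{k-\zeta\varphi}{k-\zeta\varphi}_j\le0$. With \eqref{eq:table} this gives
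\[
\pa\pb B_j=(MB)_j+\ip kk_j\le M_{jj}B_j+2\re(\bar\zeta\,\pa B_j).
\]
By the strong maximum principle the zero set of $B_j$ is open. It is not all of $C$, so it is empty. Thus $U$ is closed, and $U=\cB$. The remaining assertions follow from Lemma~\ref{lem:basis}(c).
\end{proof}

Since $\ip\varphi\varphi_j>0$, the form $\ip\cdot\cdot_j$ is negative semidefinite on the orthogonal complement of $\varphi$. Therefore
\begin{equation}\label{eq:semi}
[u,v]_j=\frac{\ip u\varphi_j\ip\varphi v_j}{B_j}-\ip uv_j
\end{equation}
is positive semidefinite. We write $|u|_j^2=[u,u]_j$. Adding a multiple of $\varphi$ to either argument does not change \eqref{eq:semi}, so inside this form $k$ behaves as a tensor. We also note that
\begin{equation}\label{eq:null}
|u|_j=0\ \text{ and }\ \ip u\varphi_j=0\quad\Longrightarrow\quad u_i=0\ \text{ whenever } c_{ij}\ne0,
\end{equation}
because $\ip\cdot\cdot_j$ is nondegenerate on those entries.

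\subsection{The sign of $L^{-1}$}

\begin{lem}\label{lem:green}
Let $\gamma:C\to\fa$ be smooth, and suppose all components of $\nu=L\gamma$ are nonnegative. Then all $\gamma_j\ge0$. If $\nu_1\not\equiv0$, then $\gamma_1>0$ everywhere.
\end{lem}

\begin{proof}
The function $\gamma$ is the unique minimizer in $W^{1,2}$ of $\int\bigl(|\pa\gamma|^2+(M\gamma,\gamma)-2(\nu,\gamma)\bigr)$. Replacing each $\gamma_j$ by $|\gamma_j|$ does not increase this functional, as $M_{jl}\le0$ for $j\ne l$. Hence $\gamma_j\ge0$. It follows that $(-\pa\pb+M_{11})\gamma_1\ge\nu_1$, and the strong maximum principle gives the last assertion.
\end{proof}

\section{Horizontal variations}\label{sec:lifts}

By Lemma~\ref{lem:Bpos} we may define
\[
V_j=\frac{a_j}{B_j},\qquad w_j=B_j|V_j|^2,\qquad b_j=B_jV_j^2,\qquad \sigma_j=2V_jp-V_j^2k .
\]
Here $V_j$ is a smooth vector field of type $(1,0)$, $w_j$ is a function, and $b_j$ is a Beltrami differential. The tuple $\sigma_j$ is a section of $\bigoplus\cN_i$, well defined modulo $\varphi$. We regard $w=(w_j)$ and $b=(b_j)$ as taking values in $\fa$ and $\fa\otimes\C$. Geometrically, $\pa_\tau-V_j\pa$ is the lift of $\pa_\tau$ which is orthogonal to $C$ for the Levi form of $\psi_j$.

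\subsection{The positive term}

\begin{lem}\label{lem:psh}
Put $\gamma=\theta-w$ and $\nu=L\gamma$. Then
\begin{equation}\label{eq:nu}
\nu_j=|p-V_jk|_j^2+B_j|\pb V_j|^2+\sum_{l\ne j}|M_{jl}|\,B_l\,|V_j-V_l|^2 .
\end{equation}
All $\gamma_j$ are nonnegative. If $\dot\phi\ne0$, then $\nu_1\not\equiv0$ and $\gamma_1>0$ everywhere.
\end{lem}

\begin{proof}
For a constant $v$ we have $w_j-2\re(\bar va_j)+|v|^2B_j=B_j|V_j-v|^2$. Apply $\pa\pb$ at a point where $V_j=v$. This gives
\begin{equation}\label{eq:ddw}
\pa\pb w_j=2\re(\bar V_j\,\pa\pb a_j)-|V_j|^2\pa\pb B_j+B_j\bigl(|\pa V_j|^2+|\pb V_j|^2\bigr).
\end{equation}
Since also $w_l-2\re(\bar V_ja_l)+|V_j|^2B_l=B_l|V_j-V_l|^2$, we obtain
\begin{align*}
(Lw)_j={}&2\re\bigl(\bar V_j(La)_j\bigr)-|V_j|^2(LB)_j\\
&-B_j\bigl(|\pa V_j|^2+|\pb V_j|^2\bigr)+\sum_lM_{jl}B_l|V_j-V_l|^2 .
\end{align*}
Put $y=p-V_jk$. By \eqref{eq:table},
\[
\nu_j=-\ip yy_j+B_j\bigl(|\pa V_j|^2+|\pb V_j|^2\bigr)-\sum_lM_{jl}B_l|V_j-V_l|^2 .
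\]
Moreover $\ip y\varphi_j=\pa a_j-V_j\pa B_j=B_j\pa V_j$, so $|y|_j^2=B_j|\pa V_j|^2-\ip yy_j$. This proves \eqref{eq:nu}.

Suppose $\nu_1\equiv0$. Then $V_1$ is a holomorphic vector field, so it vanishes, the genus being at least $2$. Hence $\ip p\varphi_1=\pa a_1=0$ and $|p|_1=0$. As $c_{01}\ne0$, \eqref{eq:null} gives $p_0=0$, and then $\dot\phi=0$ by \eqref{eq:gshort}. The statements about $\gamma$ now follow from Lemma~\ref{lem:green}.
\end{proof}

The inequality $\gamma_j\ge0$ says that $\psi_j$ is plurisubharmonic as a function of $(z,\phi)$.

\subsection{The negative term}

\begin{lem}\label{lem:bochner}
With $s$ as in Lemma~\ref{lem:gauss}, put
\begin{equation}\label{eq:Sigma}
\Sigma=\int\Bigl(\sum_iH_i\,|\pb s_i+\alpha_i(b)\varphi_i|^2+\sum_jB_j\,|s+\sigma_j|_j^2\Bigr).
\end{equation}
Then
\[
-\|d_1^*s\|^2=\Sigma-\int\Bigl((Mb,b)+\sum_jB_j|\sigma_j|_j^2\Bigr).
\]
\end{lem}

\begin{proof}
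On sections of $\cN_i$ we have $\pb D-D\pb=\alpha_i(B)$. Integration by parts gives
\[
\int H_i|Ds_i|^2=\int H_i\bigl(|\pb s_i|^2-\alpha_i(B)|s_i|^2\bigr).
\]
Now $\sum_i\alpha_i(B)H_i|s_i|^2=\sum_jB_j\ip ss_j$, and the first entry of $d_1^*s$ has components $-\ip s\varphi_j$. Therefore
\begin{equation}\label{eq:b1}
\|d_1^*s\|^2=\int\Bigl(\sum_iH_i|\pb s_i|^2+\sum_jB_j|s|_j^2\Bigr).
\end{equation}

Next, \eqref{eq:table} gives
\begin{equation}\label{eq:sigmaphi}
\ip{\sigma_j}\varphi_j=2V_j\pa a_j-V_j^2\pa B_j=\pa b_j .
\end{equation}
Using $B_j\sigma_j=2a_jp-b_jk$ and $D(b_j\varphi)=(\pa b_j)\varphi+b_jk$, we find
\[
B_j[\sigma_j,s]_j=\ip{D(b_j\varphi)}s_j-2a_j\ip ps_j .
\]
The right side of \eqref{eq:s} is $\int\sum_j2a_j\ip ps_j$. Since $\ip{b_j\varphi}s_j$ is a global $(0,1)$-form, we may integrate by parts to get
\begin{equation}\label{eq:b2}
\|d_1^*s\|^2=-\int\Bigl(\sum_iH_i\,\alpha_i(b)\varphi_i\,\overline{\pb s_i}+\sum_jB_j[\sigma_j,s]_j\Bigr).
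\end{equation}
Subtract twice the real part of \eqref{eq:b2} from \eqref{eq:b1} and complete the squares, noting that $\sum_ie_i|\alpha_i(b)|^2=(Mb,b)$.
\end{proof}

\section{Exactness}\label{sec:exact}

Since $\theta=\gamma+w$ and $L$ is symmetric,
\[
\int(L\theta,\theta)=\int\Bigl((\nu,\gamma)+2(L\theta,w)-|\pa w|^2-(Mw,w)\Bigr).
\]
Together with Lemmas~\ref{lem:gauss} and \ref{lem:bochner}, this yields
\begin{equation}\label{eq:split}
R(\dot\phi^2)=2\int(\nu,\gamma)+\Sigma+\int\delta,
\end{equation}
where $\delta$ is the globally defined density
\[
\delta=4(L\theta,w)-2|\pa w|^2-\sum_jB_j|\sigma_j|_j^2-2(Mw,w)-(Mb,b).
\]
We now show that $\delta$ is nonnegative modulo an exact form.

\begin{lem}\label{lem:exact}
The coefficient $\beta=\sum_j\bigl(2w_j\bar V_j\,\pa a_j+w_j\,\pa w_j\bigr)$ defines a global $(1,0)$-form on $C$, and
\[
\delta=-\re\pb\beta+\sum_{j<l}|M_{jl}|\,B_jB_l\,|V_j-V_l|^4 .
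\]
\end{lem}

\begin{proof}
The first assertion holds because $w_j$ is a function, $\pa a_j$ is a density, and $\bar V_j$ is a vector field of type $(0,1)$. For the second we work in a chart. By \eqref{eq:semi} and \eqref{eq:sigmaphi},
\[
-B_j|\sigma_j|_j^2=-|\pa b_j|^2+4w_j\ip pp_j-4\re\bigl(w_j\bar V_j\ip pk_j\bigr)+w_j|V_j|^2\ip kk_j .
\]
By \eqref{eq:table}, the terms $4w_j\ip pp_j$ cancel $4(L\theta,w)$. Substitute $\ip pk_j=\pa\pb a_j-(Ma)_j$ and $\ip kk_j=\pa\pb B_j-(MB)_j$. The result is
\[
\delta=\sum_j\delta_j+\sum_{j,l}M_{jl}B_jB_l\,q(V_j,V_l),
\]
where
\begin{align*}
\delta_j&=-2|\pa w_j|^2-|\pa b_j|^2-4\re(w_j\bar V_j\,\pa\pb a_j)+w_j|V_j|^2\pa\pb B_j,\\
q(V,W)&=4|V|^2\re(\bar VW)-|V|^4-2|V|^2|W|^2-\re(V^2\bar W^2).
\end{align*}
Expanding $|V-W|^4$ shows that $q(V,W)+q(W,V)=-|V-W|^4$. Since $M$ is symmetric and $M_{jl}\le0$ for $j\neq l$, the double sum equals $\sum_{j<l}|M_{jl}|B_jB_l|V_j-V_l|^4$.

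It remains to identify $\delta_j$. We drop the index $j$ from $a,B,V,w,b$. By \eqref{eq:ddw}, all second derivatives cancel in the following sum:
\begin{multline}\label{eq:firstorder}
\delta_j+\re\pb\bigl(2w\bar V\pa a+w\,\pa w\bigr)\\
=-|\pa w|^2-|\pa b|^2+wB\bigl(|\pa V|^2+|\pb V|^2\bigr)+2\re\bigl(\pb(w\bar V)\,\pa a\bigr).
\end{multline}
Put $X=\pa a$, $Y=B\,\pa V$ and $Z=B\,\pb V$. From $w=a\bar V$, $b=aV$ and $w\bar V=\bar a|V|^2$ we get
\[
\pa w=\bar VX+V\bar Z,\qquad \pa b=V(X+Y),\qquad \pb(w\bar V)=|V|^2(\bar X+\bar Y)+\bar V^2Z .
\]
In \eqref{eq:firstorder} the terms containing $Z$ cancel, and what is left is
\[
|V|^2\bigl(-|X|^2-|X+Y|^2+|Y|^2+2|X|^2+2\re(X\bar Y)\bigr)=0.\qedhere
\]
\end{proof}

\section{Positivity of the curvature}\label{sec:positive}

Stokes's theorem, Lemma~\ref{lem:exact} and \eqref{eq:split} give the formula we have been seeking.

\begin{thm}\label{thm:formula}
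At every point of $\cB$ and for every $\dot\phi$,
\begin{equation}\label{eq:formula}
R(\dot\phi^2)=2\int\sum_j\nu_j\gamma_j+\int\sum_{j<l}|M_{jl}|\,B_jB_l\,|V_j-V_l|^4+\Sigma,
\end{equation}
where $\nu$ is given by \eqref{eq:nu}, $\gamma=L^{-1}\nu$, and $\Sigma$ is given by \eqref{eq:Sigma}. \qed
\end{thm}

For $\SL(2)$ the middle term is absent. If moreover $\phi=0$, then $a$, $V$ and $\Sigma$ vanish, and the first term is the Tromba--Wolpert integral.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Hermitian form on $\Sym^2\cB$ is determined by its values on the tensors $\dot\phi^2$, since its matrix entries can be read off from the resulting polynomial of bidegree $(2,2)$. So it suffices to extend each term of \eqref{eq:formula} to a positive semidefinite Hermitian form, with one of them definite.

The quantities $(V_j-V_l)^2$, $s$, $b$ and $\sigma_j$ all depend complex-linearly on $\dot\phi^2$. The last two terms of \eqref{eq:formula} are integrals of squared seminorms of linear expressions in these. Hence they extend to semidefinite forms.

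For the first term, regard $\nu_j(z)$ and $\gamma_j(z)$ as Hermitian forms in $\dot\phi$, for each $z\in C$. They are semidefinite by Lemma~\ref{lem:psh}, and so is their tensor product on $\cB\otimes\cB$. The first term is the value at $\dot\phi^2$ of
\[
2\int\sum_j\nu_j\otimes\gamma_j .
\]
By Lemma~\ref{lem:psh} again, $\int\nu_1$ is definite, and $\gamma_1(z)$ is definite for every $z$. Compactness of $C$ gives $\gamma_1(z)\ge\epsilon g$ for some $\epsilon>0$. The form above is therefore at least $2\epsilon\,(\int\nu_1)\otimes g$, which is positive definite.
\end{proof}

\section{Large-scale geometry}\label{sec:large}

\subsection{Rough bounds}

Put $\mu(\phi)=\int e_0$ and $f_i=e_i/n_i$. By \eqref{eq:marks}, $\prod_if_i^{n_i}=\kappa^h|P|^2$. Lemma~\ref{lem:Bpos} and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:amgm}
e_0\le\kappa|P|^{2/h}\le\frac1h\sum_in_if_i .
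\end{equation}
Since $\int B=\sum_i(\int f_i)\,n_i\alpha_i$ is independent of $\phi$, so is each $\int f_i-\mu$. Thus there is a constant $\Lambda>0$ with
\begin{equation}\label{eq:mu}
\mu\le A\le\mu+\Lambda\quad\text{on }\cB .
\end{equation}

We also need a K\"ahler potential. Let $\psi^0$ be the solution for $\phi=0$, and write $\psi=\psi^0+\chi$. Then \eqref{eq:toda} is the Euler--Lagrange equation of
\[
\int\Bigl(\tfrac12|\pa\chi|^2-(\pa\pb\psi^0,\chi)+\sum_ie_i\Bigr).
\]
Let $S(\phi)$ be the critical value. Then $\pa_\tau S=\int H_0\dot P\bar P$. By \eqref{eq:gshort},
\begin{equation}\label{eq:S}
\pa_\tau\pa_{\bar\tau}S=g(\dot\phi,\dot\phi),\qquad
t\frac{\de}{\de t}S(t\phi)=2\mu(t\phi),\qquad
\de\mu(\dot\phi)=2\re g_\phi(\dot\phi,\phi).
\end{equation}
The function $hA$ satisfies $t\frac{\de}{\de t}hA(t\phi)=2A(t\phi)$. So \eqref{eq:mu} gives $S(t\phi)-hA(t\phi)=O(\log t)$ as $t\to\infty$, and hence
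\begin{equation}\label{eq:Slimit}
t^{-2/h}S(t\phi)\to hA(\phi)\quad\text{locally uniformly on }\cB .
\end{equation}

\subsection{Monotonicity and volume}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
(i) Put $g^t_\phi=t^{2-2/h}g_{t\phi}$, viewed as a Hermitian form on $\cB$. The ratio in question is $g^t_\phi/\gsf_\phi$.

We begin with a lower bound. By \eqref{eq:marks} and \eqref{eq:ap}, $\sum_in_ip_i/\varphi_i=\dot P/P$. The Cauchy--Schwarz inequality and $e_0\le f_i$ give
\[
|\dot P/P|^2\le\Bigl(\sum_iH_i|p_i|^2\Bigr)\sum_i\frac{n_i}{f_i}\le\frac h{e_0}\sum_iH_i|p_i|^2 .
\]
Consequently
\[
g^t_\phi(\dot\phi,\dot\phi)\ge\frac1h\int t^{-2/h}e_0(t\phi)\,|\dot P/P|^2 .
\]
By \eqref{eq:amgm} and \eqref{eq:mu}, $t^{-2/h}e_0(t\phi)$ is bounded by $\kappa|P|^{2/h}$ and converges to it in $L^1$. So for $\phi\in\cB'$, dominated convergence shows that $g^t_\phi$ is bounded below by Hermitian forms which converge to $\gsf_\phi$.

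Let $\ell\ne0$ be a linear functional on $\cB$, regarded as a constant holomorphic $1$-form. Positive bisectional curvature means that the cotangent bundle is Griffiths negative. Hence $\log|\ell|_g^2$ is strictly plurisubharmonic. It is invariant under $\phi\mapsto\e^{\I\vartheta}\phi$, because \eqref{eq:toda} involves only $|P|$. It is therefore a strictly convex function of $\log t$ along the ray $t\phi$.

The function $\log|\ell|^2_{g^t_\phi}$ differs from this by a multiple of $\log t$, so it too is strictly convex. It is bounded above as $t\to\infty$, by the lower bound on $g^t_\phi$. Thus it is strictly decreasing. As $\ell$ was arbitrary, $g^t_\phi$ is strictly increasing.

It remains to show $g^t\le\gsf$ on $\cB'$. The form $g^t$ is the Levi form of $t^{-2/h}S(t\,\cdot)$. The distributional Levi form of $hA$ is $\gsf$; this follows by Fubini's theorem from the distributional identity $\pa_\zeta\pa_{\bar\zeta}|\zeta|^{2/h}=h^{-2}|\zeta|^{2/h-2}$ on $\C$. By \eqref{eq:Slimit}, $g^t\to\gsf$ as distributions. Monotonicity then gives $g^t\le\gsf$ as distributions on $\cB'$. Both sides are continuous there, since the integrands defining $\gsf$ are locally uniformly bounded in some $L^{1+\epsilon}$. So the inequality holds pointwise.

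(ii) By (i), $g_\phi(\phi,\phi)\le\gsf_\phi(\phi,\phi)=A(\phi)/h$ on $\cB'$. By continuity $g_\phi(\phi,\phi)\le A(\phi)/h$ on all of $\cB$. The segment from $0$ to $\phi$ thus has length at most
\[
\int_0^1t^{1/h-1}\sqrt{A(\phi)/h}\;\de t=\sqrt{hA(\phi)} .
\]
On the other hand, \eqref{eq:mu} and \eqref{eq:S} give $|\de\mu|^2=4g_\phi(\phi,\phi)\le4(\mu+\Lambda)/h$. So $\sqrt{h(\mu+\Lambda)}$ is $1$-Lipschitz, and
\[
\dist(0,\phi)\ge\sqrt{hA(\phi)}-\sqrt{h\Lambda}.
\]
Since $A$ is proper, $g$ is complete.

(iii) We first compute the volume of $\{\mu\le\lambda\}$, by the usual symplectic reduction argument; compare \cite{Cao} for the volume growth of $\cM$. By \eqref{eq:mu} and \eqref{eq:S}, $\mu$ is proper and has positive derivative along rays. Hence $\{\mu=\lambda\}$ is a circle-invariant sphere, fibered over $\mathbb{CP}^{N-1}$ by the Hopf map.

The K\"ahler form is $\de\eta$, where $\eta=\frac12\im(\pa_\cB S)$. The form $\eta$ is circle-invariant and takes the value $\mu/2$ on the generator $\I\phi$ of the action. So $2\eta/\lambda$ is a connection form on this Hopf bundle, and Stokes's theorem gives
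\[
\Vol\{\mu\le\lambda\}=\frac1{N!}\int_{\{\mu=\lambda\}}\eta\wedge(\de\eta)^{N-1}
=\frac{(\lambda/2)^N(2\pi)^N}{N!}=\frac{(\pi\lambda)^N}{N!}.
\]
By (ii) and \eqref{eq:mu}, the distance from any fixed point is $\sqrt{h\mu}+O(1)$. The volume ratio therefore tends to $h^{-N}$. The Ricci curvature is positive, so by the Bishop--Gromov theorem the ratio is nonincreasing in $T$, with limit $1$ as $T\to0$.
\end{proof}

\subsection{Recovering the surface}

We use the following theorem of Royden \cite{Roy}. If the spaces of holomorphic quadratic differentials on two compact Riemann surfaces of genus at least $2$ are complex-linearly isometric for the $L^1$ norms, then the surfaces are biholomorphic.

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Let $\Psi$ be an isometry from the Hitchin section of $C$ to that of $C'$. Let $I$ be the complex structure of the source, and $I'$ the pullback of that of the target. Both are parallel.

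The part of $I'$ which anticommutes with $I$ defines a parallel $(2,0)$-form. The curvature annihilates parallel tensors, so the Ricci endomorphism, acting as a derivation, annihilates this form. Since Ricci is positive, the form is zero. Thus $II'$ is a parallel symmetric involution commuting with $I$. The bisectional curvature between its two eigenbundles vanishes, so by Theorem~\ref{thm:main} one of them is zero. Hence $I'=\pm I$. Conjugating differentials is an antiholomorphic isometry between the Hitchin sections of $C'$ and its conjugate, so we may assume that $\Psi$ is holomorphic.

For $\SL(2)$ the function $A$ is the $L^1$ norm. Theorem~\ref{thm:large}(ii) gives
\[
\sqrt{A(\Psi(\phi))}=\sqrt{A(\phi)}+O(1).
\]
So $\Psi$ is an entire map of linear growth, and is therefore affine. Replacing $\phi$ by $t\phi$ and letting $t\to\infty$ shows that its linear part preserves $A$. Royden's theorem finishes the proof.
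\end{proof}

\end{document}
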